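\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Ent}{\mathscr{H}}
\newcommand{\RF}{\mathscr{R}}
\newcommand{\I}{\mathscr{I}}

\title{A short proof of the inequality connecting entropy distance,\\
Fisher Information and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilder, Peletier, Sharma and Tse showed that, for a Markov jump process on a finite or countable state space, the large-deviation rate functional controls the relative entropy together with a generalised Fisher Information. We give a short, self-contained proof of their inequality. We restrict the dual formula for the entropy to densities with values in $[1/n,n]$. The optimality of the maximiser then yields both an exact chain rule and the non-negativity of the dissipation along each edge, so that only one elementary limit remains. The proof does not need the original assumption that the process is irreducible.
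\end{abstract}

\section{Introduction}
The relative entropy of two probability measures $\mu,\rho\in\Prob(\X)$ on a finite or countable set $\X$ is
\[
\Ent(\mu|\rho):=\sum_{x\in\X}\mu(x)\log\frac{\mu(x)}{\rho(x)}\in[0,\infty],
\]
where a summand is $0$ if $\mu(x)=0$ and $+\infty$ if $\mu(x)>0=\rho(x)$. It decreases when both measures evolve by the same forward Kolmogorov equation, at a rate given by the Fisher Information. This makes it a standard tool for proving convergence to equilibrium~\cite{BT}. It also serves to compare different evolutions, as in Yau's approach to hydrodynamic limits~\cite{Yau}.

When only $\rho$ solves the equation, the defect of $\mu$ can be measured by a large-deviation rate functional. The resulting bounds on the entropy and the Fisher Information are called \emph{FIR inequalities}. They were developed for diffusions in~\cite{DLPS,DLPSS} (see also~\cite{BRS}), and for jump processes by Hilder, Peletier, Sharma and Tse~\cite{HPST}. For jump processes the formal derivation takes a few lines, but its test function $\log(\mu/\rho)$ may be unbounded or infinite. The rigorous proof in~\cite{HPST} therefore passes through several nested approximations. This suggests the following question:
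\begin{center}
Is there an approximation of the entropy for which the formal derivation\\
is valid as it stands, with no error terms?
\end{center}
We show that there is, and obtain a proof of the main theorem of~\cite{HPST} in its full generality.

\subsection{Rate functional and generalised Fisher Information}
We recall the definitions of~\cite{HPST}. The generator is a matrix $L\in\R^{\X\times\X}$ such that
\begin{enumerate}[label=(L\arabic*),leftmargin=4em]
\item\label{L1} $L(x,y)\ge0$ for $x\ne y$, and $\sum_{y\in\X}L(x,y)=0$ for every $x\in\X$;
\item\label{L2} $\sup_{x\in\X}|L(x,x)|<\infty$.
\end{enumerate}
Its transpose is a bounded operator on $\ell^1(\X)$, and the forward Kolmogorov equation reads
\begin{equation}\label{eq:Kol}
\partial_t\rho_t=L^T\rho_t .
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the pairing of $\ell^\infty(\X)$ with $\ell^1(\X)$. For $\mu\in\Prob(\X)$, $\xi\in\ell^\infty(\X)$ and $s\in\ell^1(\X)$, the \emph{Hamiltonian} and the \emph{Lagrangian} are
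\begin{equation}\label{eq:HL}
\Ham(\mu,\xi):=\sum_{x\ne y}\mu(x)L(x,y)\bigl[e^{\xi(y)-\xi(x)}-1\bigr],
\qquad
\Lag(\mu,s):=\sup_{\xi\in\ell^\infty(\X)}\bigl\{\langle\xi,s\rangle-\Ham(\mu,\xi)\bigr\}.
\end{equation}
Sums over $x\ne y$ run over ordered pairs. Let $AC([0,T];\Prob(\X))$ be the set of curves that are absolutely continuous in the $\ell^1$-norm. The \emph{rate functional} of a curve $\mu\in C([0,T];\Prob(\X))$ is
\begin{equation}\label{eq:rate}
\I_L(\mu):=\begin{dcases}
\int_0^T\Lag(\mu_t,\partial_t\mu_t)\,dt,&\text{if }\mu\in AC([0,T];\Prob(\X)),\\
+\infty,&\text{otherwise.}
\end{dcases}
\end{equation}
It governs the large deviations of the empirical measure of independent copies of the process, but we use only its definition.

\begin{rem}[Time derivatives]\label{rem:AC}
Definition~\eqref{eq:rate} relies on the classical fact that an absolutely continuous curve $u$ in $\ell^1(\X)$ is differentiable in norm at almost every time. To see this, note that each coordinate is absolutely continuous and that $\sum_x\int_0^T|\partial_tu_t(x)|\,dt$ is at most the length of $u$, which is finite. Thus $u_t-u_0$ is the Bochner integral of the coordinatewise derivative, and Lebesgue's differentiation theorem applies.
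\end{rem}

\begin{defi}[\cite{HPST}]
Let $\lambda\in(0,1)$ and $\mu,\rho\in\Prob(\X)$, and put $v:=\mu/\rho$ on $\{\rho>0\}$. The \emph{generalised relative Fisher Information} is
\[
\RF^\lambda_L(\mu|\rho):=\sum_{x\ne y}L(x,y)\,\psi_\lambda(x,y),
\]
where
\begin{equation}\label{eq:psi}
\psi_\lambda(x,y):=\begin{dcases}
\rho(x)\Bigl[v(y)-v(x)-\frac1\lambda\bigl(v(x)^{1-\lambda}v(y)^\lambda-v(x)\bigr)\Bigr],
&\text{if }\rho(x)>0,\ \rho(y)>0,\\
+\infty,&\text{if }\rho(x)>0,\ \rho(y)=0<\mu(y),\\
0,&\text{otherwise.}
\end{dcases}
\end{equation}
\end{defi}
By Young's inequality $\psi_\lambda\ge0$, so the sum is defined in $[0,\infty]$. Since $\psi_\lambda(x,x)=0$, it makes no difference whether the diagonal is included.

\subsection{Main result}
The formal argument of~\cite{HPST} can be summarised as follows. Let $\rho$ solve~\eqref{eq:Kol} and let $v_t=\mu_t/\rho_t$. Differentiating the entropy and choosing $\xi=\lambda\log v_t$ in~\eqref{eq:HL} gives
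\begin{equation}\label{eq:formal}
\frac{d}{dt}\Ent(\mu_t|\rho_t)
=\langle\log v_t,\partial_t\mu_t\rangle-\langle v_t-1,L^T\rho_t\rangle
\le\frac1\lambda\Lag(\mu_t,\partial_t\mu_t)-\RF^\lambda_L(\mu_t|\rho_t).
\end{equation}
Neither step is justified in general. The entropy is not known in advance to be finite, let alone absolutely continuous in time, and $\log v_t$ need not belong to $\ell^\infty(\X)$. Nevertheless, the integrated inequality always holds.

\begin{theorem}\label{thm:FIR}
Let $\X$ be finite or countable and let $L$ satisfy \ref{L1} and \ref{L2}. Suppose that $\rho\in AC([0,T];\Prob(\X))$ solves~\eqref{eq:Kol}, and that $\mu\in C([0,T];\Prob(\X))$ has $\I_L(\mu)+\Ent(\mu_0|\rho_0)<\infty$. Then, for every $\lambda\in(0,1)$,
\begin{equation}\label{eq:FIR}
\Ent(\mu_T|\rho_T)+\int_0^T\RF^\lambda_L(\mu_t|\rho_t)\,dt
\le\Ent(\mu_0|\rho_0)+\frac1\lambda\I_L(\mu).
\tag{FIR$_\lambda$}
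\end{equation}
\end{theorem}

For irreducible $L$ this is Theorem~1.5 of~\cite{HPST} (Theorem~1.6 in the journal version). We prove it by carrying out~\eqref{eq:formal} for a truncated entropy, for which both steps are legitimate.

\subsection{Comparison with other work}
\begin{enumerate}
\item \textit{The original proof.}
To our knowledge,~\cite{HPST} contains the only earlier proof for countable $\X$ and time-dependent $\rho$. It uses the test function $\lambda\log\bigl(\mu/(\rho+\varepsilon\mu)+\delta\bigr)$ and sends first $\delta$ and then $\varepsilon$ to zero. A third approximation, of the Heaviside function, removes one of the error terms. That proof also needs a chain rule for nonlinear functions of $\ell^1$-valued curves (Lemmas~A.2 and~A.3 there), the strict positivity of $\rho_t$ (Lemma~C.1, which uses irreducibility), and the lower semicontinuity of $\RF^\lambda_L$, extended to finite measures (Lemma~2.4 and Remark~2.1). We keep the calculation~\eqref{eq:formal}, but use one parameter, produce no error terms, and need none of these results.

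\item \textit{Later FIR inequalities.}
Renger and Zimmer~\cite[Section~5]{RZ} treat reaction networks, and Peletier and Renger~\cite[Lemma~2.1]{PR} treat finite graphs. Both work with fluxes, in finite dimensions, and with the free energy of a steady state. Patterson, Renger and Sharma~\cite{PRS} derive FIR inequalities from an abstract decomposition of the Lagrangian. Their results are local in time and hold where the forces are defined. For global-in-time statements they point to the regularisation in~\cite{HPST}.

\item \textit{Origin of the tools.}
The dual formula for the entropy is a variant of that of Donsker and Varadhan, and its restriction to a smaller class of functions is standard in statistics~\cite[Lemma~1]{NWJ}. Our restriction amounts to truncating the derivative of the entropy density. Peletier, Rossi, Savar\'e and Tse~\cite[Section~4]{PRST} use such a truncation to prove a chain rule for jump processes in detailed balance. We differentiate a maximum by the classical envelope argument; see~\cite[Theorem~1]{MS} and~\cite[Lemme~3.3]{Bre}. What we add is the observation that the optimality condition for the truncated density makes each edge term in~\eqref{eq:formal} non-negative, for an arbitrary pair $\mu,\rho$. This is why these tools suffice for Theorem~\ref{thm:FIR}.
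\end{enumerate}

\subsection{Outline of the article}
Section~\ref{sec:proof} contains the whole proof, which does not rely on any of the cited works. Section~\ref{sec:discussion} comments on the choice of approximation and on the assumptions.

\section{Truncated relative entropy and FIR inequality}\label{sec:proof}
We first study the truncation for a fixed pair of measures, and then apply it along curves. Throughout, $\lambda\in(0,1)$ is fixed.

\subsection{Truncated relative entropy and Fisher Information}

\begin{defi}\label{def:trunc}
For $\mu,\rho\in\Prob(\X)$ and an integer $n\ge2$, the \emph{truncated relative entropy} is
\begin{equation}\label{eq:Hn}
\Ent_n(\mu|\rho):=\sup_{w:\X\to[1/n,n]}\bigl\{\langle\log w,\mu\rangle-\langle w-1,\rho\rangle\bigr\}.
\end{equation}
The \emph{truncated density} $v_n(x)$ is the point of $[1/n,n]$ nearest to $\mu(x)/\rho(x)$, with $v_n(x):=n$ if $\rho(x)=0$. The corresponding \emph{edge terms} are
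\begin{equation}\label{eq:psin}
\psi^n(x,y):=\rho(x)\bigl(v_n(y)-v_n(x)\bigr)
-\frac{\mu(x)}\lambda\biggl[\Bigl(\frac{v_n(y)}{v_n(x)}\Bigr)^{\lambda}-1\biggr].
\end{equation}
\end{defi}

\begin{lem}\label{lem:trunc}
For all $\mu,\rho\in\Prob(\X)$ and $x,y\in\X$:
\begin{enumerate}[label=(\roman*)]
\item the supremum in~\eqref{eq:Hn} is attained at $w=v_n$, and $\Ent_n(\mu|\rho)\uparrow\Ent(\mu|\rho)$ as $n\to\infty$;
\item $\psi^n(x,y)\ge0$ for every $n$;
\item $\liminf_{n\to\infty}\psi^n(x,y)\ge\psi_\lambda(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The expression in~\eqref{eq:Hn} equals $\sum_xg_x(w(x))$, where
\[
g_x(c):=\mu(x)\log c-\rho(x)(c-1),\qquad g_x'(c)=\frac{\mu(x)}c-\rho(x).
\]
The sign of $g_x'$ shows that $v_n(x)$ maximises $g_x$ over $[1/n,n]$. The maximum is at least $g_x(1)=0$, and as $n\to\infty$ it increases to
\[
\sup_{c>0}g_x(c)=\mu(x)\log\frac{\mu(x)}{\rho(x)}-\mu(x)+\rho(x).
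\]
Summing over $x$ and using monotone convergence gives the claim.

$(ii)$ Since $v_n(x)$ maximises $g_x$ over an interval that contains $v_n(y)$, we have $g_x'(v_n(x))\bigl(v_n(y)-v_n(x)\bigr)\le0$. Bernoulli's inequality $a^\lambda-1\le\lambda(a-1)$, with $a=v_n(y)/v_n(x)$, therefore gives
\[
\psi^n(x,y)\ge\Bigl(\rho(x)-\frac{\mu(x)}{v_n(x)}\Bigr)\bigl(v_n(y)-v_n(x)\bigr)
=-g_x'(v_n(x))\bigl(v_n(y)-v_n(x)\bigr)\ge0 .
\]

$(iii)$ If $\rho(x)=0$, then $\psi_\lambda(x,y)=0$ and $(ii)$ applies. Let $\rho(x)>0$. Then $v_n(x)\to v(x)$, and either $\mu(x)=v(x)=0$ or $v_n(x)=v(x)$ for large $n$. In both cases, for large $n$,
\[
\psi^n(x,y)=\rho(x)\Bigl[v_n(y)-v_n(x)-\frac1\lambda\bigl(v(x)^{1-\lambda}v_n(y)^\lambda-v(x)\bigr)\Bigr].
\]
If $\rho(y)>0$, this converges to $\psi_\lambda(x,y)$. If $\rho(y)=0$, it tends to $+\infty$, because $v_n(y)=n$ and $\lambda<1$.
\end{proof}

\subsection{Proof of the FIR inequality}

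\begin{proof}[Proof of Theorem~\ref{thm:FIR}]
Since $\I_L(\mu)<\infty$, the curve $\mu$ is absolutely continuous by~\eqref{eq:rate}. Fix $n$ and set $h(t):=\Ent_n(\mu_t|\rho_t)$. Write $w_t$ for the truncated density and $\psi^n_t$ for the edge terms of the pair $(\mu_t,\rho_t)$; their values are Borel functions of $t$.

\textbf{Step 1: The chain rule.} Every $w$ in~\eqref{eq:Hn} satisfies $|\log w|\le n$ and $|w-1|\le n$. Hence
\[
|h(t)-h(s)|\le n\bigl(\|\mu_t-\mu_s\|_{\ell^1}+\|\rho_t-\rho_s\|_{\ell^1}\bigr),
\]
and $h$ is absolutely continuous. At almost every $t\in(0,T)$, the maps $h$, $\mu$ and $\rho$ are differentiable and~\eqref{eq:Kol} holds. Fix such a $t$. The function
\[
s\longmapsto h(s)-\langle\log w_t,\mu_s\rangle+\langle w_t-1,\rho_s\rangle
\]
is non-negative by~\eqref{eq:Hn}, and vanishes at $s=t$ by Lemma~\ref{lem:trunc}$(i)$. Its derivative at $s=t$ is therefore zero, that is,
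\begin{equation}\label{eq:chain}
h'(t)=\langle\log w_t,\partial_t\mu_t\rangle-\langle w_t-1,L^T\rho_t\rangle .
\end{equation}

\textbf{Step 2: The inequality.} The function $\xi=\lambda\log w_t$ is bounded, so it is admissible in~\eqref{eq:HL}. This gives the first line below, and the second holds because the rows of $L$ sum to zero:
\begin{equation}\label{eq:two}
\begin{aligned}
\langle\log w_t,\partial_t\mu_t\rangle
&\le\frac1\lambda\Lag(\mu_t,\partial_t\mu_t)
+\sum_{x\ne y}L(x,y)\frac{\mu_t(x)}\lambda\biggl[\Bigl(\frac{w_t(y)}{w_t(x)}\Bigr)^\lambda-1\biggr],\\
\langle w_t-1,L^T\rho_t\rangle
&=\sum_{x\ne y}L(x,y)\rho_t(x)\bigl(w_t(y)-w_t(x)\bigr).
\end{aligned}
\end{equation}
All sums converge absolutely, since $1/n\le w_t\le n$ and $\sum_y|L(x,y)|=2|L(x,x)|$ is bounded. Inserting~\eqref{eq:two} into~\eqref{eq:chain}, we find
\[
h'(t)+\sum_{x\ne y}L(x,y)\psi^n_t(x,y)\le\frac1\lambda\Lag(\mu_t,\partial_t\mu_t)
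\qquad\text{for almost every }t.
\]
We integrate over $[0,T]$ and use $h(0)\le\Ent(\mu_0|\rho_0)$ to obtain
\[
\Ent_n(\mu_T|\rho_T)+\int_0^T\sum_{x\ne y}L(x,y)\psi^n_t(x,y)\,dt
\le\Ent(\mu_0|\rho_0)+\frac1\lambda\I_L(\mu).
\]
Now let $n\to\infty$. The first term converges to $\Ent(\mu_T|\rho_T)$ by Lemma~\ref{lem:trunc}$(i)$. By Lemma~\ref{lem:trunc}$(ii)$--$(iii)$ and Fatou's lemma in the variables $(t,x,y)$, the lower limit of the second term is at least $\int_0^T\RF^\lambda_L(\mu_t|\rho_t)\,dt$. This proves~\eqref{eq:FIR}.
\end{proof}

\section{Conclusion and discussion}\label{sec:discussion}
The proof rests on one fact, that the truncated density is the maximiser in~\eqref{eq:Hn}. Comparing two times gives the chain rule~\eqref{eq:chain}, and comparing two states gives the sign of the edge terms. We close with two comments.

\medskip
\textbf{Truncation versus shifting.}
A shifted density $v+\delta$ does not have this property. If it replaces $v_n$ in~\eqref{eq:psin}, then for small $d=v(y)-v(x)$ the edge term is $\delta\rho(x)d/(v(x)+\delta)+O(d^2)$, which takes both signs. One then needs an integrable bound in order to pass to the limit. With the truncation, Fatou's lemma applies directly.

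\medskip
\textbf{Assumptions on the generator.}
The ratio $\mu_t/\rho_t$ is never differentiated, so zeros of $\mu_t$ or $\rho_t$ cause no difficulty and irreducibility plays no role. The generator enters only in~\eqref{eq:two}, at one time $t$, and \ref{L2} serves only to make the sums there converge absolutely. The same proof therefore applies to measurable time-dependent rates $L_t$ satisfying \ref{L1}, bounded or not, provided that $\rho\in AC([0,T];\Prob(\X))$ solves $\partial_t\rho_t=L_t^T\rho_t$ and that
\[
\sum_{x\in\X}\bigl(\mu_t(x)+\rho_t(x)\bigr)|L_t(x,x)|<\infty
\qquad\text{for almost every }t.
\]
In that case the Lagrangian and the Fisher Information at time $t$ are formed with $L_t$.

\begin{thebibliography}{99}

\bibitem{BT}
S.~G. Bobkov and P.~Tetali.
Modified logarithmic Sobolev inequalities in discrete settings.
\emph{J. Theoret. Probab.} 19 (2006), 289--336.

\bibitem{BRS}
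V.~I. Bogachev, M.~R\"ockner and S.~V. Shaposhnikov.
Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations.
\emph{J. Funct. Anal.} 271 (2016), 1262--1300.

\bibitem{Bre}
H.~Br\'ezis.
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}.
North-Holland, 1973.

\bibitem{DLPSS}
M.~H. Duong, A.~Lamacz, M.~A. Peletier, A.~Schlichting and U.~Sharma.
Quantification of coarse-graining error in Langevin and overdamped Langevin dynamics.
\emph{Nonlinearity} 31 (2018), 4517--4566.

\bibitem{DLPS}
M.~H. Duong, A.~Lamacz, M.~A. Peletier and U.~Sharma.
Variational approach to coarse-graining of generalized gradient flows.
\emph{Calc. Var. Partial Differential Equations} 56 (2017), article 100.

\bibitem{HPST}
B.~Hilder, M.~A. Peletier, U.~Sharma and O.~Tse.
An inequality connecting entropy distance, Fisher Information and large deviations.
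\emph{Stochastic Process. Appl.} 130 (2020), 2596--2638; arXiv:1812.04358.
Unless stated otherwise, numbering refers to the arXiv version of December 2018.

\bibitem{MS}
P.~Milgrom and I.~Segal.
Envelope theorems for arbitrary choice sets.
\emph{Econometrica} 70 (2002), 583--601.

\bibitem{NWJ}
X.~Nguyen, M.~J. Wainwright and M.~I. Jordan.
Estimating divergence functionals and the likelihood ratio by convex risk minimization.
\emph{IEEE Trans. Inform. Theory} 56 (2010), 5847--5861; arXiv:0809.0853.

\bibitem{PRS}
R.~I.~A. Patterson, D.~R.~M. Renger and U.~Sharma.
Variational structures beyond gradient flows: a macroscopic fluctuation-theory perspective.
\emph{J. Stat. Phys.} 191 (2024); arXiv:2103.14384.

\bibitem{PR}
M.~A. Peletier and D.~R.~M. Renger.
Fast reaction limits via $\Gamma$-convergence of the flux rate functional.
\emph{J. Dynam. Differential Equations} 35 (2023); arXiv:2009.14546.

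\bibitem{PRST}
M.~A. Peletier, R.~Rossi, G.~Savar\'e and O.~Tse.
Jump processes as generalized gradient flows.
\emph{Calc. Var. Partial Differential Equations} 61 (2022); arXiv:2006.10624.

\bibitem{RZ}
D.~R.~M. Renger and J.~Zimmer.
Orthogonality of fluxes in general nonlinear reaction networks.
\emph{Discrete Contin. Dyn. Syst. Ser. S} 14 (2021); arXiv:1912.06436.

\bibitem{Yau}
H.-T. Yau.
Relative entropy and hydrodynamics of Ginzburg--Landau models.
\emph{Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}
\end{document}
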